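\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Scal}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\op}{\mathrm{op}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\bd}{\mathrm{b}}
\newcommand{\sA}{\mathrm{s}\mathcal A}
\newcommand{\Ds}{\Delta_{\mathrm s}}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
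\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{construction}[subsubsection]{Construction}

\title[Exact completions via Dold--Kan]{Exact completions of abelian categories via the Dold--Kan correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Stefanich's theorem that the connective parts of the bounded and unbounded derived $\infty$-categories of an abelian category are its exact completion and its hypercompletion. The extension of a regular functor $F$ is given by a formula: apply $F$ to the simplicial object corresponding to a complex, and take the geometric realization. The proof requires no prior construction of the completions, and uses neither regular $\infty$-topoi nor prestable $\infty$-categories.
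\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An abelian category $\A$ has finite limits, and its morphisms have images which are stable under base change. This makes $\A$ a regular $\infty$-category. Unless $\A = 0$, it is not an exact $\infty$-category: a nonzero object $a$ defines a groupoid object $[n] \mapsto a^n$, whose quotient ought to be the complex $a[1]$. In \cite{St}, Stefanich studies two universal ways of supplying the missing quotients. The exact completion $\A^{\mathrm{ex}}$ does so for groupoid objects, and the hypercompletion $\A^{\mathrm{hyp}}$ does so for all Kan semisimplicial objects (the definitions are recalled in \ref{subsection definitions}). The purpose of this paper is to give a direct proof of the identification of these completions from \cite{St} theorem 1.0.4. With the universal properties spelled out, it reads as follows:

\begin{theorem}[Stefanich]\label{main}
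For every abelian category $\A$ the following hold.
\begin{enumerate}[\normalfont (1)]
\item The $\infty$-category $\D^\bd(\A)_{\geq 0}$ is exact, the inclusion of $\A$ into it is regular, and for every exact $\infty$-category $\E$ restriction is an equivalence
\[
\Fun^\reg(\D^\bd(\A)_{\geq 0}, \E) \rightarrow \Fun^\reg(\A, \E).
\]
\item The $\infty$-category $\D(\A)_{\geq 0}$ is exact and hypercomplete, the inclusion of $\A$ into it is regular, and for every hypercomplete exact $\infty$-category $\E$ restriction is an equivalence
\[
\Fun^\reg(\D(\A)_{\geq 0}, \E) \rightarrow \Fun^\reg(\A, \E).
\]
\end{enumerate}
That is, $\A^{\mathrm{ex}} = \D^\bd(\A)_{\geq 0}$ and $\A^{\mathrm{hyp}} = \D(\A)_{\geq 0}$.
\end{theorem}

Here the derived $\infty$-categories are obtained from chain complexes by inverting quasi-isomorphisms. We do not assume that $\A$ has infinite sums or enough projectives or injectives, nor that $\E$ is additive.

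The proof in \cite{St} is an application of a general theory. Both completions are first constructed for an arbitrary regular $\infty$-category, the second by way of a theory of regular $\infty$-topoi. They are then shown to preserve additivity, and additive exact $\infty$-categories are shown to be prestable. Hypercompleteness is translated into prestable terms with the help of Postnikov completions. Finally, the derived $\infty$-categories are identified through a recognition principle.

We avoid all of these steps by writing down the inverse to restriction. Every complex in nonnegative degrees is the normalization $NS$ of a simplicial object $S_\bullet$ of $\A$, and we extend a regular functor $F: \A \rightarrow \E$ by setting
\begin{equation}\label{formula}
\overline{F}(NS) = |F(S_\bullet)|. \tag{$\ast$}
\end{equation}
The proof consists of three observations, which serve for both parts of the theorem:
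\begin{itemize}
\item A faithful exact functor from $\A$ to abelian groups induces a conservative functor from $\D(\A)_{\geq 0}$ to spaces. Exactness and hypercompleteness are inherited along it.
\item The simplicial object $S_\bullet$ is a hypercover of $NS$, functorially in $S$. Regular functors preserve hypercovers, so every regular extension of $F$ is given by \eqref{formula}.
\item For each object $e$ of $\E$, the maps from $e$ to $F(S_\bullet)$ form a simplicial abelian group. After passing to sheaves on $\E$, the fact that \eqref{formula} is well defined and regular therefore reduces to homological algebra of abelian groups.
\end{itemize}

Each ingredient has a history. Formula \eqref{formula} is modeled on the derived functors of Dold and Puppe \cite{DP}. When $\A$ has enough projectives, Lurie uses Dold--Kan resolutions to prove a different universal property of $\D(\A)_{\geq 0}$ in \cite{HA} section 1.3.3. A universal property of $\D^\bd(\A)$ for stable targets, which we do not use, is proved in \cite{BCKW} section 7.4. Testing simplicial statements along a conservative regular functor is a method of Van Osdol \cite{VO}, see also Low \cite{Low}. The augmentation $S_\bullet \rightarrow NS$ comes from Illusie's total d\'ecalage \cite{Ill}, and lemma \ref{lemma sums} is due to Canonaco, Neeman and Stellari \cite{CNS}. From \cite{St} we take the definitions, the device of passing to sheaves on the target, and the elementary arguments in remark \ref{remark effective} and lemma \ref{lemma two cases}, which we give in full.

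No result of \cite{St} is assumed. Beyond the foundations of derived categories and $\infty$-topoi, we rely on the classical embedding theorem for abelian categories and on Lurie's description of hypercovers in an $\infty$-topos, which is also an input to \cite{St}. The other theorems of \cite{St}, such as those on general regular $\infty$-categories and on $(n,1)$-categories, are not reproved here.

\subsection{Conventions and notation}

From now on category means $\infty$-category and topos means $\infty$-topos, while abelian categories are ordinary categories. We choose a universe in which $\A$ and $\E$ are small, and write $\Spc$ and $\Ab$ for small spaces and small abelian groups. Presheaves of spaces on $\E$ form the category $\Pcal(\E)$. We write $\E_{<\infty}$ for the full subcategory of truncated objects, and call $\E$ bounded if $\E = \E_{<\infty}$. Complexes are graded homologically, and a complex is $n$-connective if its homology vanishes in degrees below $n$.

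Let $\Ds \subseteq \Delta$ be the subcategory of injective maps. The colimit of a simplicial or semisimplicial object $X_\bullet$ is called its realization and written $|X_\bullet|$. The inclusion $\Ds^\op \rightarrow \Delta^\op$ is cofinal (\cite{HTT} lemma 6.5.3.7). Hence $\Ds$ is weakly contractible, and forgetting degeneracies does not affect realizations. We apply semisimplicial terminology to simplicial objects in this way.

\section{Regularity and exactness}

This section collects what we need about general exact categories. In \ref{subsection definitions} we recall the notions that appear in theorem \ref{main}. In \ref{subsection sheaves} we attach to a regular category a hypercomplete topos, in which computations will later take place.

\subsection{Exact and hypercomplete categories}\label{subsection definitions}

\begin{definition}
Let $\E$ be a category with finite limits. A morphism is an effective epimorphism if its augmented \v{C}ech nerve is a colimit diagram. We call $\E$ regular if the \v{C}ech nerve of each morphism $X \rightarrow Y$ has a realization, whose formation commutes with base change along every map $Y' \rightarrow Y$. We call $\E$ exact if moreover each groupoid object is the \v{C}ech nerve of an effective epimorphism.

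A functor between regular categories is regular if it preserves finite limits and effective epimorphisms. These functors span a full subcategory $\Fun^\reg$ of the functor category.
\end{definition}

In an abelian category the effective epimorphisms are the epimorphisms.

\begin{remark}\label{remark effective}
In \cite{St} a groupoid object $X_\bullet$ is only asked to be the \v{C}ech nerve of some morphism $f: X_0 \rightarrow Y$. This gives the same notion of exactness. Indeed, let $I = |X_\bullet|$. The base change of $f$ to $X_n$ has a section, so $I \times_Y X_n = X_n$ by regularity. Therefore $I \times_Y I = |I \times_Y X_\bullet| = I$. Thus $I \rightarrow Y$ is a monomorphism, and $X_\bullet$ is also the \v{C}ech nerve of $X_0 \rightarrow I$.
\end{remark}

\begin{definition}
Let $X_\bullet$ be a semisimplicial object of a regular category $\E$. For a finite semisimplicial set $K$, let $X(K)$ be the limit of the objects $X_m$ over the simplices $[m] \rightarrow K$. We call $X_\bullet$ Kan if $X_n \rightarrow X(\Lambda^n_i)$ is an effective epimorphism whenever $n \geq 1$ and $0 \leq i \leq n$. An augmentation $X_\bullet \rightarrow Y$ is a hypercover if $X_n \rightarrow X(\partial[n])$ is an effective epimorphism for all $n \geq 0$, the limit now being formed in $\E_{/Y}$. An exact category is hypercomplete if:
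\begin{enumerate}[(H1)]
\item Each Kan semisimplicial object has a realization, of which it is a hypercover.
\item Each hypercover is a colimit diagram.
\end{enumerate}
\end{definition}

\begin{remark}\label{remark transport}
Kan objects and hypercovers are defined in terms of finite limits and effective epimorphisms. They are therefore preserved by regular functors, and reflected by those regular functors which reflect effective epimorphisms.
\end{remark}

We use the following result of Lurie:

\begin{theorem}[\cite{HTT} theorem 6.1.0.6, \cite{SAG} corollary A.5.6.3]\label{theorem lurie}
Topoi are exact. An augmented semisimplicial object $X_\bullet \rightarrow Y$ of a hypercomplete topos, for instance of $\Spc$, is a hypercover exactly when $X_\bullet$ is Kan and $|X_\bullet| \rightarrow Y$ is invertible.
\end{theorem}

\subsection{Passage to sheaves}\label{subsection sheaves}

\begin{construction}\label{construction j}
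Let $\E$ be a regular category, equipped with its canonical topology. Thus a sieve $R \subseteq Y$ is covering if $\Hom(Y', Z) \rightarrow \Hom_{\Pcal(\E)}(R \times_Y Y', Z)$ is invertible for all $Y' \rightarrow Y$ and $Z$ in $\E$.\footnote{Only the transitivity axiom needs comment. Suppose that $R$ covers $Y$, and that $R'$ is a sieve on $Y$ whose pullback along each member of $R$ is covering. Then $R \cap R' \rightarrow R$ and $R \cap R' \rightarrow R'$ are colimits of inclusions of covering sieves, so $\Hom(-,Z)$ inverts them, and hence inverts $R' \rightarrow Y$. The same applies after any base change.} Let $\T$ be the hypercompletion of the topos of sheaves $\Sh(\E)$, and let $L: \Pcal(\E) \rightarrow \T$ be the left exact localization functor. We write $j: \E \rightarrow \T$ for the Yoneda embedding followed by $L$.
\end{construction}

\begin{lemma}\label{lemma j}
The functor $j$ is regular, reflects effective epimorphisms, and is fully faithful on $\E_{<\infty}$.
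\end{lemma}
\begin{proof}
It is a composite of left exact functors. The sieve $R \subseteq Y$ generated by a morphism $f: X \rightarrow Y$ is the realization in $\Pcal(\E)$ of the \v{C}ech nerve of $f$. By regularity, $R$ is covering exactly when $f$ is an effective epimorphism. On the other hand, $j(f)$ is an effective epimorphism exactly when $L$ inverts $R \rightarrow Y$. This too means that $R$ is covering, by \cite{HTT} lemma 6.2.2.16 and the fact that $\infty$-connective monomorphisms are invertible. The last claim holds because representable presheaves are sheaves and truncated sheaves are hypercomplete.
\end{proof}

The next lemma will let us treat the two parts of theorem \ref{main} together.

\begin{lemma}\label{lemma two cases}
Suppose that $\E$ is exact.
\begin{enumerate}[\normalfont (1)]
\item The category $\E_{<\infty}$ is exact. Its inclusion into $\E$ is regular and reflects effective epimorphisms.
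\item If $\E$ is bounded or hypercomplete, then $j$ is conservative and $\E$ satisfies {\normalfont (H2)}.
\end{enumerate}
\end{lemma}
\begin{proof}
Truncated objects are closed under finite limits. For (1) it is thus enough to see that the realization $X$ of a groupoid $X_\bullet$ of truncated objects is truncated. In $\Sh(\E)$, the base change of the diagonal of $X$ along the effective epimorphism $X_0 \times X_0 \rightarrow X \times X$ is the truncated map $X_1 \rightarrow X_0 \times X_0$. So the diagonal is truncated (\cite{HTT} proposition 6.2.3.17), and hence so is $X$.

We turn to (2). If $\E$ is bounded then $j$ is fully faithful, so it is conservative and reflects colimits, and (H2) follows from theorem \ref{theorem lurie}. Suppose that $\E$ is hypercomplete and that $j$ inverts $f: X \rightarrow Y$. The constant semisimplicial object on $X$, augmented by $f$, becomes a hypercover in $\T$. By remark \ref{remark transport} it is a hypercover in $\E$, and hence a colimit diagram. As $\Ds$ is weakly contractible, $f$ is invertible.
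\end{proof}

\section{The connective derived category}

In this section we study $\D(\A)_{\geq 0}$ itself. After fixing notation in \ref{subsection complexes}, we show in \ref{subsection hypercompleteness} that it is exact and hypercomplete by comparing it with $\Spc$. In \ref{subsection hypercover} the same comparison shows that a simplicial object of $\A$ is a hypercover of its normalization.

\subsection{Complexes and simplicial objects}\label{subsection complexes}

\begin{notation}
Let $\Ch(\A)$ be the ordinary category of complexes in $\A$. We write $\K(\A)$ and $\D(\A)$ for its $\infty$-categorical localizations at the chain homotopy equivalences and at the quasi-isomorphisms. The category $\D^\bd(\A)$ is defined in the same way from bounded complexes.
\end{notation}

We use the following standard facts (\cite{HA} sections 1.3.2 and 1.3.4, \cite{NS} theorem I.3.3, \cite{We} chapter 10). These categories are stable, and cofibers are computed by mapping cones. In particular $\K(\A) \rightarrow \D(\A)$ preserves finite limits and colimits, as do the functors on $\K(-)$ induced by additive functors and those on $\D(-)$ induced by exact functors. The homotopy category of $\D(\A)$ is the classical derived category, so morphisms are given by the calculus of fractions. The category $\D^\bd(\A)$ is the full subcategory of $\D(\A)$ on the complexes with bounded homology.

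Finite limits in the connective part $\D(\A)_{\geq 0}$ are obtained by applying $\tau_{\geq 0}$ to those in $\D(\A)$. Its $k$-truncated objects are those with homology in degrees at most $k$. Thus its $0$-truncated objects form $\A$, and its truncated objects form $\D^\bd(\A)_{\geq 0}$.

\begin{notation}
Let $\sA$ be the category of simplicial objects of $\A$, and $N: \sA \rightarrow \Ch_{\geq 0}(\A)$ the normalization functor, which is an equivalence by the Dold--Kan theorem (\cite{We} theorem 8.4.1). Let $\sA^\bd$ be the full subcategory of those $S$ for which $NS$ is a bounded complex.
\end{notation}

\begin{remark}\label{remark localization}
The inclusion $\Ch_{\geq 0}(\A) \rightarrow \Ch(\A)$ and its right adjoint $\tau_{\geq 0}$ preserve quasi-isomorphisms. The adjunction therefore passes to the localizations, where its unit is still invertible, and its counit is invertible exactly on connective objects. The same is true for bounded complexes. Consequently
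\[
N: \sA \rightarrow \D(\A)_{\geq 0} \qquad \text{and} \qquad N: \sA^\bd \rightarrow \D^\bd(\A)_{\geq 0}
\]
are localizations at the maps whose normalization is a quasi-isomorphism.
\end{remark}

\begin{remark}\label{remark abelian groups}
The functor $\Omega^\infty = \Hom(\ZZ, -): \D(\Ab) \rightarrow \Spc$ and its restriction to $\D(\Ab)_{\geq 0}$ preserve limits, and $\pi_n \Omega^\infty = H_n$ for $n \geq 0$. Let $\Lat$ be the category of free abelian groups of finite rank. By \cite{HTT} corollary 5.5.9.3 and Dold--Kan, $\D(\Ab)_{\geq 0}$ is equivalent to the category of finite product preserving functors $\Lat^\op \rightarrow \Spc$, with $NS$ corresponding to $\ZZ^r \mapsto |S|^r$. Under this equivalence $\Omega^\infty$ is evaluation at $\ZZ$. In particular $\Omega^\infty NS = |S|$, naturally in the simplicial abelian group $S$.
\end{remark}

\subsection{Hypercompleteness}\label{subsection hypercompleteness}

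By the embedding theorem (\cite{Fr} theorem 7.14), every small abelian category has a faithful exact functor to $\Ab$. We fix such a functor $u: \A \rightarrow \Ab$. It reflects isomorphisms and epimorphisms.

\begin{proposition}\label{prop hypercomplete}
The category $\D(\A)_{\geq 0}$ is exact and hypercomplete, and its effective epimorphisms are the maps which are epimorphisms on $H_0$. The functor
\[
U = \Omega^\infty \circ \D(u): \D(\A)_{\geq 0} \rightarrow \Spc
\]
is regular and conservative, and reflects effective epimorphisms.
\end{proposition}

The main point is that realizations exist although $\A$ need not have infinite sums. We check this first.

\begin{lemma}[\cite{CNS} lemma 1.5]\label{lemma sums}
For each $n \geq 0$ let $Q_n$ be a complex concentrated in degrees at least $n$. Then the degreewise finite sum $Q = \bigoplus Q_n$ is a coproduct in $\D(\A)$.
\end{lemma}
\begin{proof}
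By stability it suffices to work in the homotopy category. A quasi-isomorphism $Q'_n \rightarrow Q_n$ may be refined, by truncating, to one whose source is concentrated in degrees at least $n$. A family of such maps then sums to a quasi-isomorphism $\bigoplus Q'_n \rightarrow Q$. Hence any family of fractions $Q_n \leftarrow Q'_n \rightarrow Z$ comes from a morphism $Q \rightarrow Z$.

Suppose that $f: Q \rightarrow Z$ vanishes on each $Q_n$. After replacing $Z$ by a quasi-isomorphic complex, $f$ is a chain map. It becomes nullhomotopic on suitable complexes $Q'_n$ as above, and hence on their sum. So $f = 0$.
\end{proof}

\begin{lemma}\label{lemma realizations}
Every semisimplicial object $X_\bullet$ of $\D(\A)_{\geq 0}$ has a realization, which is preserved by $\D(u)$.
\end{lemma}
\begin{proof}
Let $Y_n$ be the $n$-skeleton, that is, the finite colimit of $X_\bullet$ over the objects $[m]$ with $m \leq n$. A realization of $X_\bullet$ is the same as a colimit of $Y_0 \rightarrow Y_1 \rightarrow \cdots$, and the cofiber of $Y_{n-1} \rightarrow Y_n$ is the $n$-connective object $X_n[n]$. Call a cocone $\{Y_n \rightarrow Y\}$ convergent if the cofiber $Q_n$ of $Y_n \rightarrow Y$ is $n$-connective for all $n$. The functor $\D(u)$ preserves skeleta and convergent cocones. It is therefore enough to show, over any abelian category, that a convergent cocone exists and that every convergent cocone is a colimit.

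We inductively represent the sequence $Y_n$ by inclusions of complexes $K^0 \subseteq K^1 \subseteq \cdots$ in nonnegative degrees. The object $Y_n$ is the cofiber of a map from an $(n-1)$-connective object to $Y_{n-1}$. By the calculus of fractions and truncation, this map is represented by a chain map $P \rightarrow K^{n-1}$ with $P$ concentrated in degrees at least $n-1$. Let $K^n$ be its mapping cone, which agrees with $K^{n-1}$ in degrees below $n$. The sequence $K^n$ stabilizes in each degree, and its union is a convergent cocone.

Now let $Y$ be any convergent cocone. We must show that $Q_0 \rightarrow Q_1 \rightarrow \cdots$ has colimit zero. By lemma \ref{lemma sums} the coproduct $Q$ of the $Q_n$ exists, and $H_i(Q) = \bigoplus_{n \leq i} H_i(Q_n)$. The colimit is then the cofiber of $1 - s: Q \rightarrow Q$, where $s$ is given by the transition maps. As $s$ is nilpotent on each $H_i(Q)$, the map $1-s$ is invertible.
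\end{proof}

\begin{proof}[Proof of proposition \ref{prop hypercomplete}]
The functor $U$ is left exact, and it is conservative because $\pi_n U = u H_n$. We claim that it preserves the realization of $X_\bullet$ if $X_\bullet$ is simplicial, and also if $X_\bullet$ is semisimplicial and $UX_\bullet$ is Kan. In both cases we have
\[
|(UX_\bullet)^r| = |UX_\bullet|^r \quad \text{for all } r \geq 0.
\]
In the first case this holds because $\Delta^\op$ is sifted. In the second it follows from theorem \ref{theorem lurie}, since a finite product of hypercovers of spaces is a hypercover. Thus, in the description of remark \ref{remark abelian groups}, the objectwise realization of $\D(u)X_\bullet$ preserves finite products, and so is the realization in $\D(\Ab)_{\geq 0}$. Evaluating at $\ZZ$ and using lemma \ref{lemma realizations} proves the claim.

The axioms for an exact category, and the property of being an effective epimorphism, assert the invertibility of comparison maps built from finite limits and realizations of simplicial objects. They may therefore be checked after applying $U$. Hence $\D(\A)_{\geq 0}$ is exact, and $f$ is an effective epimorphism if and only if $Uf$ is one. The latter means that $uH_0(f)$ is surjective, or equivalently that $H_0(f)$ is an epimorphism.

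By remark \ref{remark transport}, $U$ preserves and reflects Kan objects and hypercovers. We now apply theorem \ref{theorem lurie} in $\Spc$. If $X_\bullet$ is Kan, then $UX_\bullet$ is a hypercover of $|UX_\bullet| = U|X_\bullet|$, which gives (H1). If $X_\bullet \rightarrow Y$ is a hypercover, then $UX_\bullet$ is Kan and $U|X_\bullet| = |UX_\bullet| = UY$, which gives (H2).
\end{proof}

\subsection{The Dold--Kan hypercover}\label{subsection hypercover}

\begin{proposition}\label{prop hypercover}
Every $S$ in $\sA$ is Kan. Moreover, there is a hypercover $S_\bullet \rightarrow NS$ in $\D(\A)_{\geq 0}$ which depends functorially on $S$.
\end{proposition}
\begin{proof}
The simplicial group $uS$ is a Kan complex (\cite{We} lemma 8.2.8). Since $u$ is left exact and reflects epimorphisms, $S$ is Kan.

For $n, m \geq -1$, not both $-1$, put $B_{n,m} = S([n] \star [m])$, where $\star$ is the join of ordered sets. Thus $B_{-1, \bullet} = S = B_{\bullet, -1}$. If either index is fixed and nonnegative, the augmented simplicial set $uB$ in the other index has extra degeneracies, and so is a colimit diagram in $\Spc$ (\cite{HTT} lemma 6.1.3.16).

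Consider the augmented simplicial object $X_n = N(B_{n, \bullet})$ of $\D(\A)_{\geq 0}$. It is functorial in $S$, and we have $X_{-1} = NS$ and $UX_n = |uB_{n,\bullet}|$. For $n \geq 0$ the augmentations $B_{n, \bullet} \rightarrow S_n$ give maps $X_n \rightarrow S_n$, natural in $[n]$ and $S$. These are invertible, since they become so after applying $U$. We have thus obtained a functorial augmentation $S_\bullet \rightarrow NS$. Its image under $U$ is the realization in $m$ of the colimit diagrams $uB_{\bullet, m} \rightarrow uB_{-1,m}$, hence is a colimit diagram. By theorem \ref{theorem lurie} this image is a hypercover, and $U$ reflects hypercovers.
\end{proof}

\section{Extending regular functors}

It remains to make sense of formula \eqref{formula}. We do so in \ref{subsection extension} with values in the topos $\T$ of construction \ref{construction j}, where all realizations exist. In \ref{subsection proof} we return from $\T$ to $\E$ and complete the proof.

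\subsection{Extension with values in sheaves}\label{subsection extension}

The following is a form of the usual passage from complexes of abelian sheaves to sheaves of spaces.

\begin{proposition}\label{prop extension}
Let $F: \A \rightarrow \E$ be a regular functor to a regular category. There is a regular functor $\Phi: \D(\A)_{\geq 0} \rightarrow \T$ with $\Phi(NS) = |jF(S_\bullet)|$, naturally in $S$.
\end{proposition}
\begin{proof}
Each object $a$ of $\A$ is a $0$-truncated abelian group object, and by left exactness so is $Fa$. Hence $h_e = \Hom_\E(e, F(-))$ is a left exact additive functor $\A \rightarrow \Ab$, depending contravariantly on $e$ in $\E$. Applying it degreewise, we attach to each complex $X$ a pointed presheaf
\[
P_X: e \mapsto \Omega^\infty (h_e X), \qquad \pi_n P_X(e) = H_n(h_e X).
\]
For each $e$ the composite $\K(\A) \rightarrow \K(\Ab) \rightarrow \D(\Ab) \rightarrow \Spc$ is left exact. Therefore $\Phi(X) = LP_X$ defines a left exact functor $\K(\A) \rightarrow \T$. Since $h_e$ commutes with $N$, remark \ref{remark abelian groups} gives $P_{NS}(e) = |\Hom_\E(e, F(S_\bullet))|$, and so $\Phi(NS) = |jF(S_\bullet)|$.

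Suppose that $X$ is acyclic, and let $Z_n \subseteq X_n$ be the cycles. A class in $\pi_n P_X(e)$ is represented by a map $e \rightarrow FZ_n$. It vanishes on $e \times_{FZ_n} FX_{n+1}$, which covers $e$ because $F$ takes the epimorphism $X_{n+1} \rightarrow Z_n$ to an effective epimorphism. All homotopy sheaves of $P_X$, including $\pi_0$, are thus trivial. As $\T$ is hypercomplete, $\Phi(X)$ is terminal.

Every quasi-isomorphism is a base change in $\K(\A)$ of a map $0 \rightarrow X$ with $X$ acyclic. So $\Phi$ inverts quasi-isomorphisms, and descends to $\D(\A)$. It is still left exact there, because by the calculus of fractions every cospan in $\D(\A)$ is equivalent to the image of a cospan in $\K(\A)$.

If $Z$ is concentrated in negative degrees then $P_Z$ is terminal. Since $\tau_{\geq 0}X$ is the fiber of $X \rightarrow \tau_{\leq -1}X$, it follows that $\Phi$ inverts $\tau_{\geq 0}X \rightarrow X$. Hence the restriction of $\Phi$ to $\D(\A)_{\geq 0}$ is left exact.

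Finally, by proposition \ref{prop hypercomplete} an effective epimorphism $f$ of $\D(\A)_{\geq 0}$ has $1$-connective cofiber. So $f$ is a base change in $\D(\A)$ of a map $0 \rightarrow Z$ with $Z$ concentrated in positive degrees. Then $P_Z$ takes connected values, so $\Phi(0) \rightarrow \Phi(Z)$ is an effective epimorphism, and so is its base change $\Phi(f)$.
\end{proof}

\subsection{The proof of the main theorem}\label{subsection proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $(\Ccal, \Scal)$ stand for $(\D^\bd(\A)_{\geq 0}, \sA^\bd)$ in case (1), and for $(\D(\A)_{\geq 0}, \sA)$ in case (2). By proposition \ref{prop hypercomplete} and lemma \ref{lemma two cases}, the category $\Ccal$ is exact, it is hypercomplete in case (2), and the inclusion of $\A$ as its $0$-truncated objects is regular.

Left exact functors preserve truncated objects, so in case (1) lemma \ref{lemma two cases} lets us replace $\E$ by $\E_{<\infty}$. Then $j$ is fully faithful. By the same lemma, in both cases $j$ is conservative and hypercovers in $\E$ are colimit diagrams. Let $F: \A \rightarrow \E$ be regular, and let $\Phi$ be as in proposition \ref{prop extension}.

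\medskip
\emph{Step 1: for $S$ in $\Scal$, the realization $|F(S_\bullet)|$ exists in $\E$ and is preserved by $j$.}
In case (2), $F(S_\bullet)$ is Kan by proposition \ref{prop hypercover}, so by (H1) it has a realization of which it is a hypercover. The image of this hypercover under $j$ is a colimit diagram by theorem \ref{theorem lurie}.

In case (1), as $j$ is fully faithful, it suffices to show that $\Phi(X)$ lies in the image of $j$ for each $k$-truncated $X$ in $\Ccal$. We use induction on $k$. If $k = 0$ then $X$ belongs to $\A$ and $\Phi(X) = jF(X)$. If $k > 0$, represent $X$ by a complex in nonnegative degrees, and let $a$ be its term in degree zero. The map $a \rightarrow X$ is an effective epimorphism whose fiber $Y$ is $(k-1)$-truncated. The terms $a \oplus Y^n$ of its \v{C}ech nerve are then $(k-1)$-truncated as well. By induction $\Phi$ takes this \v{C}ech nerve to $j(e_\bullet)$ for a groupoid object $e_\bullet$ of $\E$. Since $\E$ is exact, $e_\bullet$ is the \v{C}ech nerve of an effective epimorphism $e_0 \rightarrow e$. Both $\Phi$ and $j$ are regular, so $\Phi(X) = |j(e_\bullet)| = j(e)$.

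\medskip
\emph{Step 2: formula \eqref{formula} defines a regular functor $\overline F: \Ccal \rightarrow \E$.}
By step 1 we have a functor $\Scal \rightarrow \E$, $S \mapsto |F(S_\bullet)|$, whose composite with $j$ is $\Phi N$. As $j$ is conservative, this functor inverts every map that $N$ inverts. By remark \ref{remark localization} it factors as $\overline F N$, and $j\overline F = \Phi|_{\Ccal}$. The functor $j$ reflects finite limits, being left exact and conservative, and it reflects effective epimorphisms. Hence $\overline F$ is regular. The realization $|F(S_\bullet)|$ is functorial in the pair $(F,S)$, and precomposition with $N$ is fully faithful, so we obtain a functor
\[
\Fun^\reg(\A, \E) \rightarrow \Fun^\reg(\Ccal, \E), \qquad F \mapsto \overline F.
\]

\medskip
\emph{Step 3: this functor is inverse to restriction.}
Evaluating \eqref{formula} on constant simplicial objects gives $\overline F|_{\A} = F$, naturally in $F$. Conversely, let $G: \Ccal \rightarrow \E$ be regular. For $S$ in $\Scal$, the hypercover $S_\bullet \rightarrow NS$ of proposition \ref{prop hypercover} lies in $\Ccal$, and is a hypercover there by remark \ref{remark transport}. Its image under $G$ is a hypercover in $\E$, and hence a colimit diagram. The resulting isomorphism $|G(S_\bullet)| \rightarrow G(NS)$ is natural in $S$ and $G$. Since precomposition with $N$ is fully faithful, it gives an isomorphism $\overline{G|_{\A}} \rightarrow G$ which is natural in $G$.
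\end{proof}

\begin{thebibliography}{BCKW}

\bibitem[BCKW]{BCKW} U. Bunke, D.-C. Cisinski, D. Kasprowski and C. Winges, \emph{Controlled objects in left-exact $\infty$-categories and the Novikov conjecture}, arXiv:1911.02338.

\bibitem[CNS]{CNS} A. Canonaco, A. Neeman and P. Stellari, \emph{Uniqueness of enhancements for derived and geometric categories}, Forum Math. Sigma \textbf{10} (2022). Numbering as in arXiv:2101.04404.

\bibitem[DP]{DP} A. Dold and D. Puppe, \emph{Homologie nicht-additiver Funktoren. Anwendungen}, Ann. Inst. Fourier \textbf{11} (1961), 201--312.

\bibitem[Fr]{Fr} P. Freyd, \emph{Abelian categories}, Harper and Row, 1964.

\bibitem[Ill]{Ill} L. Illusie, \emph{Complexe cotangent et d\'eformations II}, Lecture Notes in Mathematics 283, Springer, 1972.

\bibitem[Low]{Low} Z. L. Low, \emph{Internal and local homotopy theory}, arXiv:1404.7788.

\bibitem[HTT]{HTT} J. Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

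\bibitem[HA]{HA} J. Lurie, \emph{Higher algebra}, 2017, available from the author's webpage.

\bibitem[SAG]{SAG} J. Lurie, \emph{Spectral algebraic geometry}, 2018, available from the author's webpage.

\bibitem[NS]{NS} T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018), 203--409.

\bibitem[St]{St} G. Stefanich, \emph{Derived $\infty$-categories as exact completions}, arXiv:2310.12925.

\bibitem[VO]{VO} D. H. Van Osdol, \emph{Simplicial homotopy in an exact category}, Amer. J. Math. \textbf{99} (1977), 1193--1204.

\bibitem[We]{We} C. Weibel, \emph{An introduction to homological algebra}, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
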